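\documentclass[12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Div}{{\rm Div}_D(X)}

\begin{document}
\title[A short proof of Koll\'ar's package]{A short proof of Koll\'ar's package for polystable parabolic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

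\begin{abstract}
We give a short proof of the theorem of Shentu and Zhao on Koll\'ar's package for polystable locally abelian parabolic Higgs bundles twisted by an $\bR$-divisor. An orthogonality relation removes the monodromy weight filtrations from the problem, so that Mochizuki's norm estimate is not needed. The four statements of the package are then read off from one formula, which expresses each higher direct image as the ordinary direct image of a sheaf of holomorphic forms cut out by pointwise linear equations.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\bC$, in the analytic topology. Given a proper surjective holomorphic map $f:X\to Y$ onto a complex space, \emph{Koll\'ar's package} for a coherent sheaf $\sF$ on $X$ is the following list of assertions.
\begin{description}
\item[Torsion Freeness] All the sheaves $R^qf_\ast\sF$ are torsion free, and those with $q>\dim X-\dim Y$ are zero.
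\item[Injectivity Theorem] For a semi-positive line bundle $A$ on $X$, integers $k,l\geq1$ and $0\neq s\in H^0(X,A^{\otimes l})$, multiplication by $s$ gives injections
$$R^qf_\ast(\sF\otimes A^{\otimes k})\to R^qf_\ast(\sF\otimes A^{\otimes(k+l)}),\quad q\geq0.$$
\item[Vanishing Theorem] When $Y$ is a projective variety, $H^p(Y,R^qf_\ast\sF\otimes A)=0$ for all ample line bundles $A$ on $Y$, all $p>0$ and all $q\geq0$.
\item[Decomposition Theorem] One has $Rf_\ast\sF\simeq\bigoplus_qR^qf_\ast\sF[-q]$ in the derived category of $\sO_Y$-modules. In particular the Leray spectral sequence degenerates at $E_2$.
\end{description}
The model case is the canonical sheaf $\omega_X$ of a projective manifold, treated by Koll\'ar \cite{Kol1,Kol2}. On the analytic side, Enoki \cite{Enoki} proved an injectivity theorem by means of harmonic forms, and Takegoshi \cite{Tak} developed a relative harmonic theory for Nakano semi-positive bundles (see also Matsumura \cite{Mat} and Fujisawa \cite{Fujisawa}). On the Hodge-theoretic side, Saito \cite{Saito} allowed coefficients in a variation of Hodge structure. Shentu and Zhao \cite{SZ} united the two sides in a theorem on parabolic Higgs bundles. This article gives a simpler proof of their theorem.

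\subsection{Main results}
Let $D=\sum D_i$ be a simple normal crossing divisor on a smooth projective variety $X$ of dimension $n$. Let $j:X^o=X\setminus D\to X$ be the inclusion and $\Div$ the space of $\bR$-divisors supported on $D$. Fix a locally abelian parabolic Higgs bundle $(H,\{{_E}H\}_{E\in\Div},\theta)$ which is polystable for some ample line bundle and whose first two parabolic Chern classes vanish. Its harmonic metric $h$ defines a flat connection $\nabla=\partial+\dbar+\theta+\overline\theta$ over $X^o$ (\S\ref{sec_setting}). Let $P_{E,(2)}(H)$ be the weighted $L^2$-prolongation of \cite{SZ}, which is built from the monodromy weight filtrations of the residues of $\theta$ (\S\ref{sec_P}).

\begin{thm}[{\cite[Theorem 1.1]{SZ}}]\label{thm_main}
Let $K\subset H|_{X^o}$ be a locally free subsheaf with
$$\nabla^{0,1}(K)=0\quad\text{and}\quad(\nabla-\theta)(K)\subset K\otimes\sA^{1,0}_{X^o}.$$
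Let $F$ be a Nakano semi-positive vector bundle on $X$, and let $L\simeq_{\bR}B+N$ be a line bundle, with $B$ a semi-positive $\bR$-divisor and $N\in\Div$. Then Koll\'ar's package holds for
$$\omega_X\otimes(P_{D-N,(2)}(H)\cap j_\ast K)\otimes F\otimes L$$
and every proper surjective holomorphic map $f:X\to Y$ onto a complex space.
\end{thm}
Here $\sA^{1,0}$ is the sheaf of smooth $(1,0)$-forms, and an $\bR$-divisor or a line bundle is semi-positive if its class contains a smooth semi-positive $(1,1)$-form.

The proof consists of two formulas. The first is
\begin{equation}\label{eq_first}
P_{E,(2)}(H)\cap j_\ast K={_{<E}}H\cap j_\ast K
\end{equation}
(Proposition \ref{prop_P}). It holds because $K$ is orthogonal to the image of $\theta$, whereas the negative steps of a weight filtration lie in the image of the residue. The right hand side involves no weight filtration. With the maximum principle, it identifies the sheaf in Theorem \ref{thm_main} with the sheaf $S(G)$ of locally $L^2$ holomorphic $n$-forms with values in the Nakano semi-positive bundle $G=K\otimes F\otimes L$ on $X^o$. The second formula is
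\begin{equation}\label{eq_second}
Rf_\ast S(G)\simeq\bigoplus_qf_\ast\sN_f^{n-q}(G)[-q]
\end{equation}
(Theorem \ref{thm_formula}). Here $\sN^p_f(G)$ is the sheaf on $X$ of locally $L^2$ holomorphic $G$-valued $p$-forms whose wedge products with the curvature and with the holomorphic $1$-forms coming from $Y$ are zero. Each assertion of the package follows from (\ref{eq_second}) in a few lines.

\subsection{Relation to earlier work}
The only earlier proof of Theorem \ref{thm_main} that we know is that of \cite{SZ}. From it we keep the plan of passing through $S(G)$, and the fact that $K$ is a Nakano semi-positive direct summand. That proof has two long parts, and we replace both.

First, \cite{SZ} determines the $L^2$ sections of all of $H$. This uses Mochizuki's norm estimate in several variables \cite[\S13.3]{Moc07} and the evaluation of integrals over sectors. Because of (\ref{eq_first}), we need only the growth conditions which express that $h$ is adapted to the parabolic structure. Our use of plurisubharmonicity here is of a familiar kind; compare Brunebarbe \cite{Bru}, who studies the dual situation of subsheaves killed by $\theta$. Bounding a dual frame through the determinant is a standard device for filtered bundles \cite{Sim,Moc07}.

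Second, \cite{SZ} quotes the package for $S(G)$ from \cite{SZ21}, which extends Takegoshi's theory to singular metrics. There one attaches a space of harmonic forms to a Stein open subset of $Y$ and a plurisubharmonic exhaustion of its preimage. One then shows that these spaces are independent of the exhaustion, are stable under restriction, and compute cohomology. The recent theory of Qing and Zhou for pseudo-effective line bundles has the same shape (see \cite[Theorem 2.15]{QZZ}). We start instead from pointwise linear equations on $X$. They visibly define an $\sO_X$-module, so there are no compatibilities to prove. The equations coming from $Y$ are obtained from the Leibniz rule, and a single orthogonal projection followed by Nakayama's lemma gives (\ref{eq_second}).

Several ideas in this second part are known. That a harmonic form stays harmonic when multiplied by a holomorphic section is Enoki's observation. That higher direct images are represented by holomorphic forms divisible by forms from the base is due to Takegoshi, and $f_\ast\sN^{n-q}_f$ plays the role of the Hodge dual of his harmonic sheaf. Decomposition and vanishing theorems were deduced from such representatives in \cite{Mat,Fujisawa,SZ21}. The resolution in \S\ref{sec_resolution} follows \cite{Dem82,Fujino,SZ21}. We prove what we use of all this.

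The theorems we quote are the existence of $h$, which is needed to state Theorem \ref{thm_main}, and textbook results, chiefly the Bochner--Kodaira--Nakano identity, the $L^2$ existence theorem for $\dbar$, Grauert's coherence theorem and Cartan's Theorem B.

\subsection{Organization of the article}
In \S2 we prove (\ref{eq_first}) and determine the $L^2$ sections of $K$. In \S3 we prove (\ref{eq_second}) and Theorem \ref{thm_main}. Two by-products are recorded in \S4.

\section{Harmonic bundles and their prolongations}
The notation is that of Theorem \ref{thm_main}. Near a point of $D$ we use coordinates centered at that point, with $|z_i|<1$ and $D=\{z_1\cdots z_r=0\}$. For $E=\sum E_iD_i$ we write $|z|^E=\prod_{i\leq r}|z_i|^{E_i}$. The inequalities $E'\leq E$ and $E'<E$ are meant for every coefficient, and ${_{<E}}H=\bigcup_{E'<E}{_{E'}}H$.

\subsection{Parabolic Higgs bundle and harmonic metric}\label{sec_setting}
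The ${_E}H$ form an increasing family of vector bundles on $X$ extending $H|_{X^o}$, and $\theta({_E}H)\subset{_E}H\otimes\Omega_X(\log D)$. Being locally abelian means being locally a direct sum of parabolic line bundles. Thus, for a given $E$, there are a local frame $e_1,\dots,e_m$ of ${_{<E}}H$ and local $\bR$-divisors $b_1,\dots,b_m$ supported on $D$ such that
\begin{equation}\label{eq_frame}
E-D\leq b_a<E,\qquad{_{E'}}H=\bigoplus_a\sO_X(\lfloor E'-b_a\rfloor)\,e_a\quad\text{for all }E'.
\end{equation}
In particular ${_{<E}}H={_{E-\delta D}}H$ for small $\delta>0$. The sums $\sum_ab_a$ patch to a divisor $\beta\in\Div$, and the first parabolic Chern class is $c_1({_{<E}}H)-[\beta]$; see \cite[Chapter 3]{Moc06}.

\begin{thm}[Simpson \cite{Sim}, Mochizuki \cite{Moc06}]\label{thm_SM}
Under our assumptions on $H$, there is a Hermitian metric $h$ on $H|_{X^o}$ with the following properties.
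\begin{enumerate}
\item The connection $\nabla=\partial+\dbar+\theta+\overline\theta$ is flat, where $\partial+\dbar$ is the Chern connection and $\overline\theta$ is the adjoint of $\theta$.
\item For every $E\in\Div$, a local section $s$ of $j_\ast(H|_{X^o})$ lies in ${_E}H$ if and only if, locally, $|s|=O(|z|^{-E-\epsilon D})$ for all $\epsilon>0$.
\end{enumerate}
\end{thm}
We write a curvature form as $\Theta=\sum\Theta_{jk}\,dz_j\wedge d\bar z_k$. It is \emph{Nakano semi-positive} if the Hermitian form $\sum\langle\Theta_{jk}a_j,a_k\rangle$ in the vectors $a_1,\dots,a_n$ is semi-positive. If $\theta=\sum\theta_j\,dz_j$, the $(1,1)$-part of $\nabla^2=0$ says that the curvature of $h$ is given by
\begin{equation}\label{eq_Hitchin}
\Theta_{jk}=\theta_k^\ast\theta_j-\theta_j\theta_k^\ast.
\end{equation}

\begin{lem}\label{lem_K}
$K$ is a Nakano semi-positive subbundle of $H|_{X^o}$, orthogonal to the image of every $\theta_j$. For each $E$, the sheaf ${_E}H\cap j_\ast K$ is a direct summand of ${_E}H$.
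\end{lem}
\begin{proof}
For a holomorphic section $s$ of $K$ the hypotheses give $\overline\theta s=0$ and $\partial s\in K\otimes\sA^{1,0}$. The first relation is the asserted orthogonality. By the second, the wedge product $\kappa$ of a local basis of $K$ satisfies $(\partial+\dbar)\kappa=\gamma\otimes\kappa$ for a smooth $1$-form $\gamma$. As $\kappa\not\equiv0$, uniqueness for linear ordinary differential equations shows that $\kappa$ has no zero. So $K$ is a subbundle, and it is preserved by the Chern connection. Its curvature is therefore the restriction of (\ref{eq_Hitchin}), and
\begin{equation}\label{eq_Nakano}
\sum_{j,k}\langle\Theta_{jk}a_j,a_k\rangle=\Big|\sum_j\theta_ja_j\Big|^2\geq0\quad\text{for }a_1,\dots,a_n\in K.
\end{equation}
The orthogonal projection $\pi$ onto $K$ is parallel, hence holomorphic. It does not increase norms, so it preserves ${_E}H$ by Theorem \ref{thm_SM}(2). Its image there is ${_E}H\cap j_\ast K$.
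\end{proof}

\subsection{Weighted $L^2$-prolongation}\label{sec_P}
Let $N_i$ be the nilpotent part of ${\rm Res}_{D_i}(\theta)$, and let $W(\cdot)_\bullet$ denote the monodromy weight filtration. In \cite[\S2.4]{SZ} the sheaf $P_{E,(2)}(H)\subset{_E}H$ is defined near each point of $D$ by
$$P_{E,(2)}(H)={_{<E}}H+\sum_{\emptyset\neq I\subset\{1,\dots,r\}}{_{<_IE}}H\cap\bigcap_{\emptyset\neq J\subset I}W\Big(\sum_{i\in J}N_i\Big)_{-\#J-1},$$
where ${_{<_IE}}H$ is the union of the ${_{E'}}H$ with $E'\leq E$ and $E_i'<E_i$ for $i\notin I$. Apart from the inclusions ${_{<E}}H\subset P_{E,(2)}(H)\subset{_E}H$, we use the definition only at smooth points of $D$, where it reads $P_{E,(2)}(H)={_{<E}}H+W(N_1)_{-2}$.

\begin{prop}\label{prop_P}
$P_{E,(2)}(H)\cap j_\ast K={_{<E}}H\cap j_\ast K$ for every $E\in\Div$.
\end{prop}
\begin{proof}
Let $s$ be a local section of the left hand side. It is a meromorphic section of the vector bundle ${_{<E}}H$, so it suffices to show that it has no pole at a general point of any local component of $D$. Near such a point $D=\{z_1=0\}$ and the residue has constant rank.

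Inspection of a Jordan block shows that $W(N_1)_{-1}\subset{\rm Im}\,N_1$. Moreover ${\rm Im}\,N_1\subset{\rm Im}\,{\rm Res}_{D_1}(\theta)$, because the nilpotent part of an endomorphism is a polynomial in it without constant term. (It is immaterial here whether the residue is taken on ${_E}H|_{D_1}$ or on its quotient ${_E}H/{_{<E}}H$.) Hence locally
$$s=s'+z_1\theta_1(t)\quad\text{with }s'\in{_{<E}}H,\ t\in{_E}H.$$
By Lemma \ref{lem_K}, $s$ is orthogonal to $\theta_1(t)$. Thus $|s|^2=\langle s',s\rangle$, and $|s|\leq|s'|$. By Theorem \ref{thm_SM}(2), $s\in{_{<E}}H$.
\end{proof}

\subsection{Square integrable sections}
We need two standard facts.
\begin{lem}\label{lem_standard}
\begin{enumerate}
\item Let $A$ be a line bundle on $X$, let $E\in\Div$, and let $\gamma$ be a smooth closed real $(1,1)$-form in the class $2\pi(c_1(A)-[E])$. Then $A|_{X^o}$ has a metric with $\ii\Theta=\gamma$ and $|e|\sim|z|^{-E}$ for local generators $e$ of $A$.
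\item Let $U$ be a coordinate neighborhood and $\varphi$ a plurisubharmonic function on $U\setminus D$. If $\varphi+\epsilon\log|z|^D$ is locally bounded above on $U$ for all $\epsilon>0$, then so is $\varphi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose smooth metrics on $A$ and on the $\sO_X(D_i)$, and let $\sigma_i$ be a section defining $D_i$. Multiply the metric of $A$ by $\prod|\sigma_i|^{-2E_i}$. The resulting form $\ii\Theta$ on $X^o$ extends to a smooth form in the class of $\gamma$. By the $\ddbar$-lemma, a further factor, smooth and positive on $X$, makes it equal to $\gamma$.

(2) The function $\varphi+\epsilon\log|z|^D$ extends plurisubharmonically across $D$. On a small polydisc around a given point it is bounded by its maximum on the distinguished boundary, which does not meet $D$. Now let $\epsilon\to0$.
\end{proof}

\begin{prop}\label{prop_L2}
A local section $s$ of $j_\ast K$ lies in ${_{<D-N}}H$ if and only if the function $|z|^{-N}|s|$ is locally square integrable for the Lebesgue measure.
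\end{prop}
\begin{proof}
Take the frame (\ref{eq_frame}) of $V={_{<D-N}}H$. Then $0\leq N+b_a<D$, and $|e_a|=O(|z|^{-b_a-\epsilon D})$ for all $\epsilon>0$. So each $|z|^{-N}|e_a|$ is locally square integrable, which proves one implication.

For the converse, recall that $c_1(V)=[\beta]$. By Lemma \ref{lem_standard}(1), $\det V$ has a flat metric $h_0$ over $X^o$ with $|e_1\wedge\dots\wedge e_m|_{h_0}\sim|z|^{-\beta}$. The metric $\det h$ is flat too, since (\ref{eq_Hitchin}) has trace zero. Hence $\log(\det h/h_0)$ is pluriharmonic on $X^o$, and the bounds on the $|e_a|$ show that Lemma \ref{lem_standard}(2) applies to it. It therefore extends to a plurisubharmonic function on the compact manifold $X$, and is constant. Thus $|e_1\wedge\dots\wedge e_m|\sim|z|^{-\beta}$ for the metric $h$.

Write a vector $v\in K$ as $\sum\xi_a(v)e_a$. The $\xi_a$ are holomorphic sections of $K^\ast$, and Cramer's rule gives
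$$|\xi_a|\leq\frac{\prod_{c\neq a}|e_c|}{|e_1\wedge\dots\wedge e_m|}=O(|z|^{b_a-\epsilon D})=O(|z|^{-N-\epsilon D})\quad\text{for all }\epsilon>0.$$
By Lemma \ref{lem_K} the bundle $K^\ast$ is Griffiths semi-negative, so $\log(|z|^N|\xi_a|)$ is plurisubharmonic off $D$, or identically $-\infty$. By Lemma \ref{lem_standard}(2) it is locally bounded above. This means that
$$|\xi_a(s)|\leq C|z|^{-N}|s|.$$
If the right hand side is locally square integrable, then so are the holomorphic functions $\xi_a(s)$. They extend across $D$, and $s\in V$.
\end{proof}

\section{Proof of the main theorem}
\subsection{Harmonic forms}
Let $(M,\omega)$ be a K\"ahler manifold of dimension $n$, and let $(G,h)$ be a Hermitian holomorphic vector bundle on $M$ with Chern connection $\partial_h+\dbar$. All forms have values in $G$, and $\Lambda$ is the adjoint of $\omega\wedge$. Every $(n,q)$-form is uniquely of the form
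$$u=\frac{\omega^q}{q!}\wedge\alpha,\qquad\alpha\text{ of type }(n-q,0).$$
The form $\alpha$ is a constant multiple of the Hodge dual $\ast u$, and
\begin{equation}\label{eq_norm}
|u|^2\,{\rm vol}_\omega=|\alpha|^2\,{\rm vol}_\omega=\ii^{\,(n-q)^2}\frac{\omega^q}{q!}\wedge\alpha\wedge_h\overline\alpha.
\end{equation}
For a fixed $(n,q)$-form $u$, the density $|u|^2\,{\rm vol}_\omega$ does not increase when $\omega$ increases \cite[VIII, \S6]{Dem}.

\begin{lem}\label{lem_linear}
Let $\Theta$ be a Nakano semi-positive ${\rm End}(G)$-valued $(1,1)$-form at a point. Then $\langle\ii\Theta\Lambda u,u\rangle\geq0$, with equality if and only if $\Theta\wedge\alpha=0$. In particular, if a sum of such forms $\Theta$ annihilates $\alpha$, then so does each summand.
\end{lem}
\begin{proof}
We may assume that $q\geq1$ and that $\omega=\ii\sum dz_j\wedge d\bar z_j$ at the point. Write $dz_j\wedge\alpha=\sum_Jdz_J\otimes a_{jJ}$, where $J$ runs through the increasing multi-indices of length $n-q+1$. Since $\Lambda u=\frac{\omega^{q-1}}{(q-1)!}\wedge\alpha$, we have
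$$\langle\ii\Theta\Lambda u,u\rangle=\sum_J\sum_{j,k}\langle\Theta_{jk}a_{jJ},a_{kJ}\rangle,\qquad\Theta\wedge\alpha=-\sum_{J,k}d\bar z_k\wedge dz_J\otimes\sum_j\Theta_{jk}a_{jJ}.$$
A semi-positive Hermitian form vanishes on a vector exactly when the vector lies in its kernel. Apply this to $(a_{1J},\dots,a_{nJ})$ for each $J$.
\end{proof}

We call $u$ \emph{harmonic} if it is smooth and square integrable, and $\dbar u=\dbar^\ast u=0$. Adjoints are formal adjoints.

\begin{lem}\label{lem_Bochner}
Assume that $\omega$ is complete and that the curvature $\Theta$ of $G$ is Nakano semi-positive. A smooth square integrable form $u=\frac{\omega^q}{q!}\wedge\alpha$ is harmonic if and only if
\begin{equation}\label{eq_criterion}
\dbar\alpha=0\quad\text{and}\quad\Theta\wedge\alpha=0.
\end{equation}
In that case $dg\wedge\alpha=0$ for every bounded holomorphic function $g$ on $M$, and $u$ is orthogonal to $\dbar v$ whenever $v$ and $\dbar v$ are square integrable.
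\end{lem}
\begin{proof}
By completeness there are compactly supported smooth functions $0\leq\eta_\nu\leq1$, eventually equal to $1$ on any compact set, with $\sup|d\eta_\nu|\to0$. The Bochner--Kodaira--Nakano identity \cite[VII, \S1]{Dem} for the $(n,q)$-form $\eta_\nu u$ reads
$$\|\dbar(\eta_\nu u)\|^2+\|\dbar^\ast(\eta_\nu u)\|^2=\|\partial_h^\ast(\eta_\nu u)\|^2+\int_M\eta_\nu^2\langle\ii\Theta\Lambda u,u\rangle\,{\rm vol}_\omega.$$
All four terms are non-negative. If $\dbar u$ and $\dbar^\ast u$ vanish, the left side is $O(\sup|d\eta_\nu|^2\|u\|^2)$ and tends to $0$, so $\partial_h^\ast u$ and $\langle\ii\Theta\Lambda u,u\rangle$ vanish. The converse follows by exchanging the two sides. Since $\partial_h^\ast=-\ast\dbar\,\ast$, Lemma \ref{lem_linear} turns this equivalence into the criterion (\ref{eq_criterion}).

If $u$ is harmonic, then so is $gu$, by the criterion. As $\dbar^\ast=-\ast\partial_h\ast$, we get $\partial_h\alpha=\partial_h(g\alpha)=0$, and the Leibniz rule gives $dg\wedge\alpha=0$. Finally $(u,\dbar v)=\lim(u,\dbar(\eta_\nu v))=0$.
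\end{proof}

\subsection{$L^2$-Dolbeault resolution}\label{sec_resolution}
From now on $(G,h)$ is any Nakano semi-positive bundle on $X^o$, with curvature $\Theta$. Let $S(G)$ be the sheaf on $X$ of holomorphic $G$-valued $n$-forms, defined off $D$, which are square integrable near every point, including the points of $D$. This does not depend on a metric on $X^o$. For a line bundle $A$ with a smooth metric on $X$ we have $S(G\otimes A)=S(G)\otimes A$.

Fix a K\"ahler form $\omega_0$ on $X$ and a section $\sigma$ defining $D$. Choose a smooth metric on $\sO_X(D)$ for which $t=-\log|\sigma|^2\geq3$. Put $\chi(t)=1/\log t$ and
$$\omega=C\omega_0+\ii\ddbar\chi(t)\quad\text{on }X^o.$$
The form $\ddbar t$ extends smoothly to $X$, the derivative $\chi'$ is bounded, and $\chi''\geq(t\log t)^{-2}$. So for large $C$ we have
$$\omega\geq\omega_0+\ii\,\partial\tau\wedge\dbar\tau,\qquad\tau=\log\log t.$$
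Since $\tau$ is proper on $X^o$, the K\"ahler metric $\omega$ is complete. Since $\chi$ is bounded, $\omega$ has a bounded potential near every point of $X$.

Let $\sD^q$ be the sheaf on $X$ of measurable $G$-valued $(n,q)$-forms $u$ such that $u$ and $\dbar u$ are square integrable for $\omega$ and $h$ near every point. Here $\dbar$ is taken in the sense of distributions off $D$.

\begin{lem}\label{lem_resolution}
$(\sD^\bullet,\dbar)$ is a fine resolution of $S(G)$. Hence $f_\ast\sD^\bullet$ represents $Rf_\ast S(G)$.
\end{lem}
\begin{proof}
The $\sD^q$ are modules over the smooth functions on $X$ because $\omega\geq\omega_0$, and the kernel in degree $0$ is $S(G)$. For $q\geq1$ we use the $L^2$ existence theorem (\cite{Dem82}, \cite[VIII, Theorem 6.1]{Dem}). It says that on a manifold admitting some complete K\"ahler metric, every $\dbar$-closed $L^2$ form of type $(n,q)$ is $\dbar$ of an $L^2$ form, provided that $\ii\Theta\geq\omega\otimes{\rm Id}$ in the sense of Nakano, where $\omega$ is the K\"ahler metric defining the norms. If $U\subset X$ is a small ball, then $U\setminus D$ is Stein and $\omega=\ii\ddbar\Phi$ on it with $\Phi$ bounded. The theorem applies to the metric $e^{-\Phi}h$, which has the same $L^2$ forms as $h$.
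\end{proof}

\subsection{A formula for the higher direct images}
Let $f:X\to Y$ be a proper surjective holomorphic map onto a complex space.

\begin{defn}
$\sN^p_f(G)$ is the $\sO_X$-module of holomorphic $G$-valued $p$-forms $\alpha$, defined off $D$ and square integrable for $\omega$ and $h$ near every point, such that
$$\Theta\wedge\alpha=0\quad\text{and}\quad d(g\circ f)\wedge\alpha=0\ \text{ for all local holomorphic functions $g$ on $Y$}.$$
\end{defn}

For $\alpha\in\sN_f^{n-q}(G)$ the form $\omega^q\wedge\alpha$ is a $\dbar$-closed section of $\sD^q$. This defines a morphism of complexes of $\sO_Y$-modules
\begin{equation}\label{eq_map}
\bigoplus_qf_\ast\sN_f^{n-q}(G)[-q]\longrightarrow f_\ast\sD^\bullet,\qquad\alpha\mapsto\omega^q\wedge\alpha,
\end{equation}
whose source has zero differential.

\begin{thm}\label{thm_formula}
If $S(G)$ is coherent, then (\ref{eq_map}) is a quasi-isomorphism.
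\end{thm}
\begin{proof}
Fix $q$ and $y\in Y$. The sheaf $\sR=R^qf_\ast S(G)$ is coherent by Grauert's theorem. We have to show that the induced $\sO_{Y,y}$-linear map
$$\lambda:(f_\ast\sN_f^{n-q}(G))_y\to\sR_y$$
is bijective. Realize a neighborhood of $y$ as a closed subspace of the unit polydisc in $\bC^k$, with $y$ at the origin, and let $g_1,\dots,g_k$ be the pullbacks of the coordinates by $f$. For $\rho<1$ let $U_\rho$ be the part of this neighborhood inside the polydisc $\Delta^k_\rho$ of radius $\rho$. Put $X_\rho=f^{-1}(U_\rho)$, $M_\rho=X_\rho\setminus D$ and
$$\omega_\rho=\omega+\ii\sum_{j=1}^k\frac{dg_j\wedge d\bar g_j}{(\rho^2-|g_j|^2)^2}\quad\text{on }M_\rho.$$
This K\"ahler metric is complete, since it is induced by the closed embedding $({\rm id},g):M_\rho\to X^o\times\Delta_\rho^k$ into a product of complete manifolds. Over any compact subset of $X_\rho$ it is comparable with $\omega$, because $\omega\geq\omega_0$. If $\rho<\rho'$, every section of $\sD^\bullet$ over $X_{\rho'}$ is square integrable on $M_\rho$ for $\omega$, hence also for $\omega_\rho\geq\omega$.

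{\bf Step 1:} \emph{The harmonic $(n,q)$-forms on $(M_\rho,\omega_\rho)$ are exactly the forms $\omega^q\wedge\alpha$, where $\alpha\in\sN_f^{n-q}(G)(X_\rho)$ is square integrable on $M_\rho$ for $\omega$.}

If an $(n-q,0)$-form $\alpha$ satisfies $dg_j\wedge\alpha=0$ for all $j$, then
$$\omega_\rho^q\wedge\alpha=\omega^q\wedge\alpha,$$
and by (\ref{eq_norm}) the $L^2$ norm of $\alpha$ is the same for the two metrics. The equations $dg_j\wedge\alpha=0$ hold for sections of $\sN^{n-q}_f(G)$, and by the chain rule they imply the same equations for all functions from $Y$. They also hold when $\omega_\rho^q\wedge\alpha$ is harmonic, by Lemma \ref{lem_Bochner}, since the $g_j$ are bounded. The claim now follows from the criterion (\ref{eq_criterion}).

{\bf Step 2:} \emph{$\lambda$ is injective.}

Suppose that $\omega^q\wedge\alpha=\dbar v$ with $\alpha\in\sN_f^{n-q}(G)(X_{\rho'})$ and $v\in\sD^{q-1}(X_{\rho'})$. Take $\rho<\rho'$. On $(M_\rho,\omega_\rho)$ the form $\omega^q\wedge\alpha$ is harmonic by Step 1, and it is orthogonal to $\dbar v$ by Lemma \ref{lem_Bochner}. Hence $\alpha=0$ there.

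{\bf Step 3:} \emph{$\lambda$ is surjective.}

Represent an element of $\sR_y$ by a $\dbar$-closed form $w\in\sD^q(X_{\rho'})$, and take $\rho<\rho'$. Orthogonal projection in $L^2(M_\rho,\omega_\rho)$ gives
$$w=u+\lim_\nu\dbar v_\nu,$$
where the $v_\nu$ are smooth with compact support in $M_\rho$, and $u$ is orthogonal to $\dbar v$ for all such $v$. Then $\dbar u=\dbar^\ast u=0$ as distributions, so $u$ is harmonic by elliptic regularity. By Step 1, its class in $\sR_y$ lies in ${\rm Im}\,\lambda$.

Each $\sD^i(X_\rho)$ is a Fr\'echet space, whose seminorms are the $L^2$ norms of a form and of its $\dbar$ over compact subsets of $X_\rho$. Let $Z\subset\sD^q(X_\rho)$ be the closed subspace of $\dbar$-closed forms, and consider the continuous map
$$T:\sD^{q-1}(X_\rho)\oplus Z^{\oplus k}\to Z,\qquad(v,w_1,\dots,w_k)\mapsto\dbar v+\sum_jg_jw_j.$$
As $U_\rho$ is Stein, Lemma \ref{lem_resolution}, the Leray spectral sequence and Theorem B give
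$$Z/\dbar\sD^{q-1}(X_\rho)=H^q(X_\rho,S(G))=\sR(U_\rho).$$
Applying Theorem B to the map $\sR^{\oplus k}\to\sR$ given by the coordinates, we obtain ${\rm Coker}\,T=\sR_y/\mathfrak m_y\sR_y$. This space is finite dimensional, so $T$ has closed image by the open mapping theorem. Since $\omega_\rho$ and $\omega$ are comparable over compact subsets of $X_\rho$, the forms $\dbar v_\nu$ converge to $w-u$ in $Z$. Hence $w-u\in{\rm Im}\,T$. We have shown that $\sR_y={\rm Im}\,\lambda+\mathfrak m_y\sR_y$, and Nakayama's lemma finishes the proof.
\end{proof}

\begin{cor}\label{cor_package}
If $S(G)$ is coherent, then it satisfies Koll\'ar's package with respect to $f$.
\end{cor}
\begin{proof}
\emph{Decomposition.} This is immediate from Theorem \ref{thm_formula}, which also gives $R^qf_\ast S(G)\simeq f_\ast\sN_f^{n-q}(G)$.

\emph{Torsion freeness.} On a dense open subset of $X$, the map $f$ is a submersion to the regular locus of $Y_{\rm red}$. So the pullback of a non-zero-divisor of $\sO_{Y,y}$ has a nowhere dense zero set near $f^{-1}(y)$, and it annihilates no nonzero holomorphic form. At each point of the same open subset there are $\dim Y$ linearly independent covectors $d(g\circ f)$. A form whose wedge product with each of them is zero is divisible by their product. Hence $\sN_f^{n-q}(G)=0$ when $n-q<\dim Y$.

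\emph{Injectivity.} Give $A$ a smooth metric with semi-positive curvature $\Theta_A$. If $\alpha\in\sN_f^{n-q}(G\otimes A^{\otimes k})$ with $k\geq1$, then $\Theta\wedge\alpha=\Theta_A\wedge\alpha=0$ by Lemma \ref{lem_linear}. Thus $s\alpha\in\sN_f^{n-q}(G\otimes A^{\otimes(k+l)})$. The map $\alpha\mapsto s\alpha$ is injective and commutes with (\ref{eq_map}), so $R^qf_\ast(\times s)$ is injective.

\emph{Vanishing.} Embed $Y$ in a projective space by a power of $A$, and give $f^\ast A$ the metric induced by the Fubini--Study metric. At a given point of $X$ its curvature is $\sum dg_j\wedge d\bar g_j$, where the $g_j$ are the pullbacks of suitable local coordinates of the projective space. Put $G'=G\otimes f^\ast A$. By Lemma \ref{lem_linear}, a holomorphic form $\alpha$ annihilated by the curvature of $G'$ satisfies $dg_j\wedge d\bar g_j\wedge\alpha=0$ at that point for each $j$, that is, $dg_j\wedge\alpha=0$. Therefore $\sN^\bullet_f(G')=\sN^\bullet_c(G')$, where $c$ is the map from $X$ to a point. Theorem \ref{thm_formula}, applied to $c$ and to $f$, gives
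$$H^i(X,S(G'))\simeq H^0(X,\sN_f^{n-i}(G'))\simeq H^0(Y,R^if_\ast S(G)\otimes A)$$
for all $i$. By the decomposition theorem, the left hand side is also isomorphic to $\bigoplus_{p+q=i}H^p(Y,R^qf_\ast S(G)\otimes A)$. These spaces are finite dimensional, so the summands with $p>0$ are zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
Since $c_1(L)-[N]=[B]$ contains a semi-positive form, Lemma \ref{lem_standard}(1) gives $L|_{X^o}$ a metric of semi-positive curvature with $|e|\sim|z|^{-N}$ for local generators $e$ of $L$. Together with Lemma \ref{lem_K}, this makes $G=K\otimes(F\otimes L)|_{X^o}$ a tensor product of Nakano semi-positive bundles, hence Nakano semi-positive. As the metric of $F$ is smooth on $X$, Propositions \ref{prop_L2} and \ref{prop_P} give
\begin{align*}
S(G)&=\omega_X\otimes({_{<D-N}}H\cap j_\ast K)\otimes F\otimes L\\
&=\omega_X\otimes(P_{D-N,(2)}(H)\cap j_\ast K)\otimes F\otimes L.
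\end{align*}
This sheaf is locally free of finite rank by Lemma \ref{lem_K}, so Corollary \ref{cor_package} applies to it.\qed

\section{Examples and applications}
\subsection{Higher direct images and the Higgs field}
Take $F=L=\sO_X$ and $N=0$, so that $G=K$. By (\ref{eq_Nakano}), the quadratic form in Lemma \ref{lem_linear} equals $|\theta\wedge\alpha|^2$. Hence $R^qf_\ast(\omega_X\otimes({_{<D}}H\cap j_\ast K))$ is the direct image of the sheaf of locally $L^2$ holomorphic $K$-valued $(n-q)$-forms $\alpha$ with
$$\theta\wedge\alpha=0\quad\text{and}\quad f^\ast\Omega^1_Y\wedge\alpha=0.$$
This covers the top Hodge bundle of a polarized complex variation of Hodge structure on $X^o$.

\subsection{Non-negative weight}
The weak positivity theorem of \cite[\S4.3]{SZ} assumes that $K$ has \emph{non-negative weight along $D$}. This means that the fibers of ${_E}H\cap j_\ast K$ meet $W(\sum_{i\in I}N_i)_{-1}$ only in $0$, for all $E$ and $I$. In the situation of Theorem \ref{thm_main} the assumption always holds. Indeed, the projection $\pi$ of Lemma \ref{lem_K} acts on ${_E}H$ and satisfies $\pi\circ\theta=0$. It therefore kills the image of every residue, hence the image of every $N_i$, hence $W(\sum_{i\in I}N_i)_{-1}$. On ${_E}H\cap j_\ast K$ it is the identity.

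\end{document}
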